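# Complete Hiding of Charge in a Wormhole without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In gravity coupled to electrodynamics with a square-root Maxwell term, a charged brane at a wormhole throat can look neutral from outside. The known examples are spherically symmetric and need exotic matter. We prove that hiding is a general property of the model, and that it extends from the total charge to the whole displacement field. Take any stationary, asymptotically flat or anti-de Sitter solution with localized charges, whose gauge field obeys the null energy condition. Then the fields **D** and **H** vanish *identically* beyond an explicit distance from the sources. No spatial symmetry is assumed, and rotation and gravitational back-reaction are included. A de Sitter version holds when that distance is smaller than the distance to the cosmological horizon. We also construct hidden test fields for arbitrarily shaped charged bodies near a throat, and self-gravitating hiding solutions that obey the dominant energy condition.

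## 1. Introduction

In the "charge without charge" of Misner and Wheeler [1], flux threading a wormhole imitates a source that is not there. Guendelman, Kaganovich, Nissimov and Pacheva [2] found the reverse situation. They added to the Maxwell Lagrangian a square-root term, known to give linear confinement [3, 4], and joined a Schwarzschild-de Sitter exterior to a tube $\mathcal M_2\times S^2$ along a charged lightlike brane. All the flux of the brane enters the tube.

The construction was extended to a bare cosmological constant and to two throats in [5]. Guendelman and Vasihoun [6] used a timelike brane and observed that finite energy forces the exterior Coulomb coefficient to vanish. These works are reviewed in [7]. They assume spherical symmetry, so the only quantity to be hidden is one number, the total flux. Their branes violate the energy conditions. A positive-energy brane behind a Kruskal bridge is mentioned in [6] but not pursued.

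This leaves open whether a lopsided or rotating source would reveal itself through higher multipoles. An energy count does not settle the question, since a displacement field of order $r^{-4}$ has finite energy at large distance. The present paper gives the following results.

(i) *Hiding is forced and complete* (Section 3). For any stationary solution, either the field energy grows at least linearly with distance, or **D** and **H** vanish identically outside a bounded region of explicit size. Flat or anti-de Sitter asymptotics excludes the first case. This is our main result.

(ii) *Charges of any shape can be hidden* (Section 4). They need not sit at the throat. We prove existence in the test-field approximation and bound the flux region in terms of the charge density and its location.

(iii) *Exotic matter is not needed* (Section 5). There are exact solutions with a tube-like end that obey the dominant energy condition. They include radially stable shells and walls with non-spherical charge distributions.

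The closest precedent for (i) that we know is the work of Adler and Piran [8] and of Lehmann and Wu [9]. They found a free boundary enclosing the flux of two static opposite charges in the flat-space leading-logarithm model. General theorems on stationary nonlinear electromagnetic fields were proved by Bokulić, Jurić and Smolić [10]. Those concern globally regular space-times and assume a Maxwellian weak-field limit, which the present model lacks.

## 2. Lagrangian Formulation. Stationary Fields

With $G_N=1$, the action is

$$
S=\int d^4x\sqrt{-G}\,\Big[\frac{R(G)-2\Lambda}{16\pi}-\frac14F^2-\frac f2\sqrt{-F^2}\Big]+S_{\rm matter},\qquad f>0. \tag{1}
$$

The model of [2] has $\Lambda=0$. Put

$$
a=\frac f{\sqrt2},\qquad s=\sqrt{-F^2/2},\qquad \varepsilon=1-\frac as,\qquad \Lambda_e=\Lambda+4\pi a^2 .
$$

The field equations are

$$
\nabla_\nu(\varepsilon F^{\mu\nu})=J^\mu,\qquad 
R_{\mu\nu}-\tfrac12RG_{\mu\nu}+\Lambda_eG_{\mu\nu}=8\pi\big(\Theta_{\mu\nu}+T^{\rm matter}_{\mu\nu}\big), \tag{2}
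$$

$$
\Theta_{\mu\nu}=\varepsilon F_{\mu\kappa}F_\nu{}^{\kappa}+\tfrac12(s-a)^2G_{\mu\nu}. \tag{3}
$$

The gauge field obeys the null energy condition exactly when $\varepsilon\ge0$. **We work on this branch, $s\ge a$, throughout.** It contains the wormholes of [2, 5, 6]. The vacuum is the condensate $s=a$, in which $\varepsilon F_{\mu\nu}$ and $\Theta_{\mu\nu}$ both vanish. As in [2], hiding means that the exterior is in this vacuum. It does not mean $F_{\mu\nu}=0$.

Consider a stationary region $\mathbb R\times\Sigma$ with $t$-independent $F_{\mu\nu}$ and metric

$$
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad V^2\equiv N^2-|\boldsymbol\beta|^2>0. \tag{4}
$$

Norms, gradients and volume integrals refer to $h$. Let $\mathbf E,\mathbf B$ be the fields seen by observers normal to $\Sigma$, and set $\mathbf D=\varepsilon\mathbf E$, $\mathbf H=\varepsilon\mathbf B$. Then $s^2=\mathbf E^2-\mathbf B^2$.

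The one-form $F_{\mu t}dx^\mu$ is closed. We assume it has a single-valued potential, as it does on the exterior of a ball. Then

$$
-\nabla\varphi=N\mathbf E+\boldsymbol\beta\times\mathbf B,\qquad \operatorname{div}\mathbf D=\rho . \tag{5}
$$

We shall need two pointwise inequalities. The identity

$$
(N|\mathbf E|-|\boldsymbol\beta||\mathbf B|)^2-V^2s^2=(N|\mathbf B|-|\boldsymbol\beta||\mathbf E|)^2
$$

and the positivity of $N|\mathbf E|-|\boldsymbol\beta||\mathbf B|$ give the first:

$$
-\mathbf D\cdot\nabla\varphi\ \ge\ |\mathbf D|\,\big(N|\mathbf E|-|\boldsymbol\beta||\mathbf B|\big)\ \ge\ Vs\,|\mathbf D| . \tag{6}
$$

Thus the potential falls along flux lines at a rate of at least $aV$, however weak the flux is, and whatever the rotation and the magnetic field.

Next, $s-a=\varepsilon s\le|\mathbf D|$ and $|\mathbf E|-|\mathbf D|=a|\mathbf E|/s\ge a$. Hence the energy density of (3) satisfies

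$$
u=|\mathbf D||\mathbf E|-\tfrac12(s-a)^2\ \ge\ a|\mathbf D|+\tfrac12\mathbf D^2 . \tag{7}
$$

The spherically symmetric solutions with total flux $e\ge0$ are [11, 5]

$$
ds^2=-A\,dt^2+\frac{dr^2}A+r^2d\Omega^2,\qquad |\mathbf D|=\frac e{4\pi r^2},
$$

$$
A=1-2ae-\frac{2m}r+\frac{e^2}{4\pi r^2}-\frac{\Lambda_e}3r^2 . \tag{8}
$$

There are also tubes of radius $r_0$ with a constant field $c_F$, where $r_0^{-2}=\Lambda+4\pi c_F^2$ [2, 5].

**Remark.** The value $e=0$ in [2] is not forced by the matching conditions. With $C$ the squared radius, $T$ and $b_0$ the brane parameters and $q$ its charge density, those conditions are

$$
[A']=-16\pi T\sqrt{b_0},\qquad [(\ln C)']=-\frac{8\pi T}{\sqrt{b_0}},\qquad [F_{v\eta}]=q,
$$

$$
\tfrac T2\big(\langle A'\rangle+2b_0\langle(\ln C)'\rangle\big)=\sqrt{b_0}\,q\langle F_{v\eta}\rangle .
$$

Here square and angle brackets denote the jump and the mean at the throat. By the first three relations, the fourth reads $[A'(\ln C)']=-8\pi[F_{v\eta}^2]$. This is an identity, because on each side of the horizon

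$$
\tfrac12A'(\ln C)'=r_0^{-2}-\Lambda-4\pi F_{v\eta}^2 .
$$

The first three relations only determine $T$, $b_0$ and $q$. So every $e$ with $a+e/4\pi r_0^2<|c_F|$ is allowed. Neutrality has to come from a condition at large distance, as it does in [6] and below.

## 3. Complete Hiding without Spatial Symmetry

Let $\Sigma$ be connected and free of charge, with a compact boundary $S$ that separates it from the sources. Nothing is assumed about the other side of $S$. It may contain throats, horizons, ergoregions and any kind of matter.

We allow weak solutions. The fields $\mathbf E,\mathbf B$ are square integrable on compact subsets of $\Sigma$, and $\varphi$ is bounded on $S$.

Let $d(x)$ be the distance from $S$ in the metric $V^2h$, so that $|\nabla d|=V$ almost everywhere. We assume that the sets $\{d\le\ell\}$ are compact. Define

$$
\Delta\varphi=\sup_S\varphi-\inf_S\varphi,\qquad \mathcal E(\ell)=\int_{d\le\ell}Vu . \tag{9}
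$$

The idea is that a flux line which leaves $S$, reaches distance $d$ and returns must lose a potential of at least $2ad$, while only $\Delta\varphi$ is available. To avoid assumptions on individual flux lines, we use truncated test functions. Set

$$
w_\pm=ad\pm\varphi,\qquad k_\pm=\sup_S(\pm\varphi),\qquad \omega=V(s-a)|\mathbf D|\ge0 .
$$

Since $|\mathbf E|\ge a$, the function $\omega$ vanishes only where $\varepsilon=0$. From (6),

$$
\mp\,\mathbf D\cdot\nabla w_\pm=-\mathbf D\cdot\nabla\varphi\mp a\,\mathbf D\cdot\nabla d\ \ge\ \omega . \tag{10}
$$

For $K,\ell>0$ let

$$
\psi_\pm=\min\{(w_\pm-k_\pm)_+,\,K\},\qquad \chi=(1-d/\ell)_+ ,
$$

where $x_+=\max(x,0)$. The product $\chi\psi_\pm$ lies in $H^1$, has compact support and vanishes on $S$. The Gauss law therefore gives $\int\mathbf D\cdot\nabla(\chi\psi_\pm)=0$. Using (10) and then (7),

$$
\int_{0<w_\pm-k_\pm<K}\chi\,\omega\ \le\ \pm\int\psi_\pm\,\mathbf D\cdot\nabla\chi\ \le\ \frac K\ell\int_{d\le\ell}V|\mathbf D|\ \le\ \frac Ka\,\frac{\mathcal E(\ell)}\ell . \tag{11}
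$$

Suppose that $\mathcal E(\ell)/\ell\to0$ along some sequence $\ell\to\infty$. Then $\chi$ increases to 1 and the right side of (11) tends to zero. As $K$ is arbitrary, $\omega=0$ almost everywhere on both sets $\{w_+>k_+\}$ and $\{w_->k_-\}$.

Finally, $w_++w_-=2ad$ and $k_++k_-=\Delta\varphi$. Every point with $2ad>\Delta\varphi$ thus belongs to at least one of the two sets. We have proved:

**Theorem 1.** *For a stationary field as above, either $\liminf_{\ell\to\infty}\mathcal E(\ell)/\ell>0$, or*

$$
\mathbf D=\mathbf H=0,\quad F^2=-f^2,\quad \Theta_{\mu\nu}=0\qquad\text{almost everywhere in}\quad d>\frac{\Delta\varphi}{\sqrt2\,f}. \tag{12}
$$

The metric was arbitrary, so the theorem applies to exact solutions of the coupled system (2). For these, the asymptotics decides between the two cases.

**(a) Flat or anti-de Sitter asymptotics** ($\Lambda_e\le0$). At large radius $d$ is comparable to $r$, and $V\,d{\rm vol}$ is comparable to $r^2dr\,d\Omega$. Assume that any other matter has non-negative energy density there. Assume also that the normal-normal component of the left side of the Einstein equation (2) is $o(r^{-2})$. This holds for the usual anti-de Sitter fall-off. It also holds for every metric that approaches the flat one as $r^{-\alpha}$, with two derivatives, for some $\alpha>0$.

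The Einstein equation then gives $u=o(r^{-2})$, so $\mathcal E(\ell)=o(\ell)$ and (12) holds.

**(b) De Sitter asymptotics** ($\Lambda_e>0$, which includes the model of [2]). Let $\Sigma$ be compact, bounded by $S$ and by the bifurcation sphere $S_c$ of the cosmological horizon of $\partial_t$, with $V>0$ off $S_c$. For a field regular at $S_c$, the potential is constant there, because $\partial_t$ vanishes.

Suppose that the net flux through $S_c$ is zero. This follows if the charge-free region extends to a future infinity with $u=o(r^{-2})$. Indeed, the flux is the same through all enclosing spheres, and by (7) it is at most $a^{-1}\oint u$.

Let $d_c=\min_{S_c}d$. Repeat the proof with $\chi=1$ and with $\min(d,d_c)$ in place of $d$. Inequality (10) is unchanged. The functions $\psi_\pm$ are now constant on $S_c$, so the boundary term is a multiple of the net flux and vanishes. Hence (12) holds in $\Sigma$ provided $\Delta\varphi<\sqrt2\,f\,d_c$.

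**Corollary.** *In cases (a) and (b) the gauge field is exactly in its vacuum beyond the distance (12). No electric or magnetic multipole of the source is carried by $\mathbf D$ or $\mathbf H$, and the gauge field contributes to the curvature there only through $\Lambda_e$. By the Gauss law, the total charge behind $S$ equals the net flux into the throats and horizons behind $S$. If there are none, the total charge is zero.*

Both cases of Theorem 1 occur. The first is realized by (8) with $e\neq0$ and $\Lambda_e\le0$.

The constant in (12) is optimal. Take for $\Sigma$ the flat region between two concentric spheres a distance $b$ apart, crossed by a radial flux $e$. Then $\Delta\varphi=ab+O(e)$, while $\mathbf D\ne0$ on the middle sphere $d=b/2$. The bound is saturated as $e\to0$.

## 4. Arbitrary Charge Distributions near a Throat

We now show that hidden fields exist for sources of any shape. In this section the metric is fixed to be (8) with $e=0$, on $r\ge r_0$. The vacuum energy is thus included exactly, and the back-reaction of $\Theta_{\mu\nu}$ is neglected.

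The throat $r=r_0$ is either a non-degenerate horizon, as in [2], or a timelike brane, as in [6], which we take to be conducting. In both cases we set $\varphi=0$ on it. Here $N=V=\sqrt A$ and $|\nabla r|=N$.

Let $\rho$ be bounded, with compact support in $r_0<r\le r_1$ inside the static region, and non-zero almost everywhere on its support. Choose a bounded radial envelope $\bar\rho(r)\ge|\rho|$ that vanishes for $r>r_1$. Define

$$
\bar e(r)=\int_{r'>r}\bar\rho\;d{\rm vol},\qquad U=\int_{r_0}^{r_1}\frac{\bar e(r)}{4\pi r^2}\,dr ,
$$

$$
r_*=\begin{cases}r_1+U/2a&\text{if }\rho\text{ has one sign},\\ 2r_1-r_0+U/a&\text{otherwise}.\end{cases} \tag{13}
$$

The number $U$ is the ordinary Maxwell voltage produced by the envelope when all its flux goes to the throat.

We work on $\mathcal B=\{r_0\le r\le r_2\}$. If $\Lambda_e>0$, then $r_2$ is the cosmological horizon. Otherwise it is any radius larger than $r_*$. The construction has four steps.

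**(i) A convex problem.** Let $X$ be the Hilbert space of $\varphi\in H^1(\mathcal B)$ that vanish at $r_0$ and have $\int|\nabla\varphi|^2/N<\infty$. With $\mathbf E=-\nabla\varphi/N$, consider

$$
I[\varphi]=\int_{\mathcal B}\Big(\frac N2\,(|\mathbf E|-a)_+^2-\rho\varphi\Big). \tag{14}
$$

The unweighted functional is familiar from congested transport [12]. Since $I$ is convex, continuous and coercive, its minimizers form a non-empty, weakly compact set. They satisfy

$$
\int\mathbf D\cdot\nabla\psi=-\int\rho\psi\quad\text{for all }\psi\in X,\qquad \mathbf D=\mathbf E-P(\mathbf E), \tag{15}
$$

where $P$ is the projection onto the ball of radius $a$. Radial test functions show that no net flux crosses the spheres $r>r_1$, and that the flux into the throat is $\int\rho$.

Projection onto a convex set gives

$$
(\mathbf D-\mathbf D')\cdot(\mathbf E-\mathbf E')\ge|\mathbf D-\mathbf D'|^2 . \tag{16}
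$$

Testing (15) with the difference of two minimizers therefore shows that they have the same $\mathbf D$.

**(ii) Selection of a true solution.** Equation (15) is the gauge field equation in (2) only where $|\mathbf E|\ge a$. To achieve this everywhere, we choose a minimizer with the largest $\int\varphi$ and perturb it by cones. These devices come from the theory of non-convex variational problems [13].

We have $-\operatorname{div}(\nabla\varphi/N)=\rho+\operatorname{div}P(\mathbf E)$, with $\rho$ and $P$ bounded. Interior $L^p$ estimates for divergence-form equations with continuous coefficients [14] give $\varphi\in W^{1,p}_{\rm loc}$ for all finite $p$. Taking $p>3$, we conclude that $\varphi$ is continuous in the interior and differentiable almost everywhere [15].

Suppose $|\mathbf E|<a$ on a set of positive measure. Choose in this set a point $x$ of differentiability that either lies outside the support of $\rho$, or is a Lebesgue point with $\rho(x)\neq0$. Pick $b$ with $|\nabla\varphi(x)|<b<aN(x)$, and let $\eta=(b-|\nabla\varphi(x)|)/2$. On the ball of small radius $\tau$ about $x$, put

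$$
\psi(y)=\big(\varphi(x)+\eta\tau-b\operatorname{dist}_h(x,y)-\varphi(y)\big)_+ .
$$

By differentiability at $x$, the function $\psi$ vanishes near the boundary of the ball. It also satisfies $\psi\le c_1\tau$ and $\int\psi\ge c_2\tau^4$, with positive constants independent of $\tau$.

Where $\psi>0$, the function $\varphi+\psi$ has slope $b<aN$, so the first term of (14) vanishes there. Hence

$$
I[\varphi+\psi]\le I[\varphi]-\int\rho\psi .
$$

- If $\rho=0$ near $x$, then $\varphi+\psi$ is a minimizer with a larger integral.
- If $\rho(x)>0$, then $\int\rho\psi=\rho(x)\int\psi+o(\tau^4)>0$, and $I$ decreases.
- If $\rho(x)<0$, the same construction applied to $(-\varphi,-\rho)$ decreases $I$.

Each case is a contradiction. So $|\mathbf E|\ge a$ almost everywhere.

**(iii) Bound on the potential.** For $\delta>0$ let

$$
\bar\varphi=a(r-r_0)+\int_{r_0}^r\frac{\bar e(r')+\delta}{4\pi r'^2}\,dr' .
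$$

Its displacement field $\bar{\mathbf D}$ points inward, never vanishes, and has divergence $\bar\rho$. Integrating by parts and using (15), we find $\int(\mathbf D-\bar{\mathbf D})\cdot\nabla\psi\ge0$ for all $\psi\ge0$ in $X$.

Take $\psi=(\varphi-\bar\varphi)_+$. Then (16) forces $\mathbf D=\bar{\mathbf D}$ where $\psi>0$. A non-zero $\mathbf D$ determines $\mathbf E$, so $\nabla\psi=0$ and $\psi=0$. Letting $\delta\to0$, and treating $-\varphi$ in the same way, we obtain

$$
|\varphi|\le a(r-r_0)+U . \tag{17}
$$

If $\rho\ge0$, replacing $\varphi$ by $\max\{\varphi,\,a(r-r_0)\}$ does not increase $I$. Our choice of minimizer then implies $\varphi\ge a(r-r_0)$. The case $\rho\le0$ follows by reversing all signs.

On the sphere $r=r_1$ we therefore have $\Delta\varphi\le U$ for sources of one sign, and $\Delta\varphi\le2a(r_1-r_0)+2U$ in general.

**(iv) Size of the flux region.** Apply the argument of Section 3 with $S=\{r=r_1\}$, $d=r-r_1$ and $\chi=1$. The functions $\psi_\pm$, extended by zero, belong to $X$, and $\rho\psi_\pm=0$. So (15) gives $\int\mathbf D\cdot\nabla\psi_\pm=0$. It follows that $\mathbf D=0$ for $r>r_1+\Delta\varphi/2a$, and in particular for $r>r_*$.

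If $\Lambda_e\le0$, we continue $\varphi$ beyond $r_2$ by

$$
\varphi(x)=\min_{y\in\{r=r_2\}}\big\{\varphi(y)+a\operatorname{dist}(x,y)\big\}, \tag{18}
$$

where the distance is taken in the exterior, with the metric $N^2h=dr^2+Ar^2d\Omega^2$. The boundary values are $a$-Lipschitz along the sphere, because $|\mathbf E|=a$ near it. Since $Ar^2$ increases with $r$, no exterior path is a shortcut. Thus (18) matches the boundary values. It has $|\mathbf E|=a$ almost everywhere, and so $\mathbf D=0$. We arrive at:

**Theorem 2.** *For every such $\rho$, the gauge field equation has a static weak solution on the whole static exterior with $|\mathbf E|\ge a$. Its flux into the throat equals the total charge, and $\mathbf D=0$ for $r>r_*$.*

For $\Lambda_e\le0$ there is no restriction on the size of the charges. For $\Lambda_e>0$ they are hidden whenever $r_*$ lies inside the cosmological horizon.

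## 5. Self-Consistent Tube-Like Solutions without Exotic Matter

For a metric $-A\,dv^2+2\,dv\,d\eta+r(\eta)^2d\Omega^2$ one has $R_{\eta\eta}=-2r''/r$. The null energy condition therefore makes $r(\eta)$ concave. An exact cylinder cannot then be followed by a region of increasing $r$, which is why the branes of [2, 5, 6] are exotic. We avoid this obstruction by approaching the cylinder asymptotically.

Screening of a Reissner-Nordström charge by a shell was considered in [16], with negative surface energy. The junction and stability methods used below are standard [17, 18].

Fix $f$ and $\Lambda$, and let $r_0$ be small. For $\Lambda=0$ this means $|c_F|\gg f$. The space-time consists of two parts.

(a) For $r_0<r<R$ take (8), denoted $A_-$, with $e$ and $m$ fixed by $A_-(r_0)=A_-'(r_0)=0$. These conditions give $r_0^{-2}=\Lambda+4\pi c_F^2$ with $c_F=a+e/4\pi r_0^2$. The slice $t={\rm const}$ has an infinitely long end, and the geometry there tends to the $AdS_2\times S^2$ tube of [2, 5]. As $r_0\to0$, the function $A_-$ tends smoothly to $(1-r_0/r)^2$ in the variable $r/r_0$.

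(b) For $r>R$ take $A_+=1-2M/r-\Lambda_er^2/3$, with $\mathbf D=0$. The time coordinate is rescaled so that the induced metrics agree.

The shell at $r=R$ carries the charge $e$ and sends all its flux down the tube. Its surface density and pressure are

$$
\sigma=\frac{\sqrt{A_-}-\sqrt{A_+}}{4\pi R},\qquad 
p=\frac{(r\sqrt{A_+})'-(r\sqrt{A_-})'}{8\pi R}. \tag{19}
$$

Choose $R=4r_0$, and fix $M$ by $\sqrt{A_+(R)}=2/3$. As $r_0\to0$,

$$
\frac M{r_0}\to\frac{10}9,\qquad 8\pi R\sigma\to\frac16,\qquad 8\pi Rp\to\frac1{12}. \tag{20}
$$

Hence $0<p<\sigma$ for small $r_0$. The bulk tensor $\Theta_{\mu\nu}$ also obeys the dominant energy condition. Its density is $u=a|\mathbf D|+\mathbf D^2/2$, and its pressures are $-u$, $\mathbf D^2/2$, $\mathbf D^2/2$.

**Radial stability.** Let the shell be a barotropic fluid with $c_s^2=dp/d\sigma$, and put $\mu=4\pi R^2\sigma$. Conservation of energy gives

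$$
\mu'=-8\pi Rp,\qquad \mu''=-8\pi p+16\pi c_s^2(\sigma+p).
$$

The junction condition $\sqrt{A_-+\dot R^2}-\sqrt{A_++\dot R^2}=\mu/R$ expresses the conserved mass as

$$
M=M_0(R)+\mu\Big(\sqrt{A_-+\dot R^2}-\sqrt{A_-}\Big),
$$

$$
M_0=\frac R2-\frac{\Lambda_eR^3}6-\frac{z^2}{2R},\qquad z=R\sqrt{A_-}-\mu .
$$

The equilibrium (19) has $M_0'=0$, and it is stable if $M_0''>0$. In the limit (20) we have $z/R=2/3$, $z'=13/12$ and $Rz''=1/12-c_s^2/2$. Therefore

$$
RM_0''\ \to\ -\Big(z'-\frac zR\Big)^2-zz''=\frac13\Big(c_s^2-\frac{11}{16}\Big). \tag{21}
$$

Any fixed sound speed with $11/16<c_s^2\le1$ gives a causal, radially stable shell for small $r_0$.

**Non-spherical charges.** We first place a light supporting medium in the wall $\mathcal W=\{3r_0\le r\le4r_0\}$. There we take

$$
ds^2=-N^2dt^2+\frac{dr^2}{\tilde A}+r^2d\Omega^2,\qquad 
\tilde A=A_--2\lambda\,\frac{r-3r_0}r,
$$

$$
N^2=\tilde A\,\exp\int_{3r_0}^r\frac{2\lambda\,dr'}{r'\tilde A}. \tag{22}
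$$

The field $|\mathbf D|=e/4\pi r^2$ is still a solution, and no shell arises at $3r_0$. By the Einstein equations, the medium has density $\lambda/4\pi r^2$ and zero radial pressure. Its tangential pressure is $rN'/2N$ times the density.

As $\lambda,r_0\to0$, we have $rN'/N\to r_0/(r-r_0)\le1/2$. We can therefore fix a small $\lambda>0$ for which the medium obeys the dominant energy condition strictly on the closed wall. The outer shell, with $M$ unchanged, still obeys it by continuity.

Now keep this metric and prescribe a volume charge $\rho$ in $\mathcal W$ and a surface charge $q$ on the outer shell. We solve

$$
\operatorname{div}\mathbf D=\rho\ \text{ in }\mathcal W,\qquad -\mathbf D\cdot\boldsymbol\nu=q\ \text{ at }4r_0,\qquad \varphi={\rm const}\ \text{ at }3r_0, \tag{23}
$$

where $\boldsymbol\nu$ is the unit vector in the direction of increasing $r$. The inner face is a conductor and carries the induced charge. The field below it is left unchanged.

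At the spherical solution $(\rho,q)=(0,\,e/4\pi R^2)$ we have $\varepsilon>0$ throughout $\mathcal W$. The linearized constitutive law is

$$
\delta\mathbf D=-N^{-1}\big(\boldsymbol\nu\,\partial_\nu\delta\varphi+\varepsilon\nabla_\perp\delta\varphi\big).
$$

So the linearization of (23) is uniformly elliptic, with Dirichlet and conormal data on disjoint boundary components. Its kernel is trivial by the energy identity. By Schauder theory [19] it is an isomorphism from the $C^{2,\alpha}$ functions vanishing at $3r_0$ onto $C^\alpha\times C^{1,\alpha}$. The implicit function theorem then solves (23) for all $(\rho,q)$ close to the spherical data.

For small perturbations, the tangential gradient of $\varphi$ on the shell is small. The boundary values are then $a$-Lipschitz for the exterior distance, which on the shell is comparable to the intrinsic one. Formula (18), with $r_2=R$, continues $\varphi$ over the static exterior with $\mathbf D=0$.

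The tensor $\Theta_{\mu\nu}$ has changed only inside $\mathcal W$, and by a uniformly small amount. We subtract this change from the stress tensor of the medium. The Einstein equations then hold exactly with the same metric, and the strict energy condition survives. The Bianchi identity shows that the new stresses balance the electric forces. This proves:

**Theorem 3.** *For any $f>0$ and $\Lambda$, and all sufficiently small $r_0$, the system (2) has exact static solutions with an infinite tube-like end of limiting radius $r_0$ and an exterior in which $\mathbf D=\mathbf H=0$. The total charge is non-zero and lies outside the horizon. Both $\Theta_{\mu\nu}$ and the matter obey the dominant energy condition. The charge can be carried by a radially stable spherical shell. It can also be carried by a wall, for every pair $(\rho,q)$ in a $C^\alpha\times C^{1,\alpha}$ neighbourhood of the spherical data.*

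The spherical shell has a Maxwell counterpart, obtained by tuning its charge. The open family of hidden distributions has none. In Maxwell theory, a vanishing exterior field would also require $\varphi$ to be constant on the outer shell, and (23) would be overdetermined.

## 6. Conclusions

The effect found in [2] depends neither on spherical symmetry nor on the nature of the brane. It follows from the threshold inequality (6): a flux line loses a fixed amount of potential per unit length, so a bounded voltage supports flux only in a bounded region. For stationary solutions with flat or anti-de Sitter asymptotics, the displacement field therefore ends at a finite distance, and any net charge must send its flux into a throat or horizon. With de Sitter asymptotics, the same holds when the region (12) fits inside the cosmological horizon.

Theorem 1 covers the full coupled system, but the existence results are narrower. Theorem 2 treats charges of arbitrary size on a fixed geometry. Theorem 3 includes gravity exactly, but its non-spherical distributions are small deformations, held by a medium specified through its stress tensor rather than an equation of state. Explicit rotating examples and stability under non-radial perturbations remain open.

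## References

[1] C. W. Misner and J. A. Wheeler, Ann. Phys. 2 (1957) 525.

[2] E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva, *Hiding Charge in a Wormhole*, arXiv:1108.3735.

[3] G. 't Hooft, Nucl. Phys. B Proc. Suppl. 121 (2003) 333.

[4] P. Gaete and E. Guendelman, Phys. Lett. B 640 (2006) 201.

[5] E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva, *Hiding and Confining Charges via "Tube-like" Wormholes*, arXiv:1109.0453.

[6] E. Guendelman and M. Vasihoun, *Fully Explorable Horned Particles Hiding Charge*, arXiv:1201.0526.

[7] M. Vasihoun and E. Guendelman, *Gravitational and topological effects on $\sqrt{-F^2}$ Confinement Dynamics*, arXiv:1406.0203.

[8] S. L. Adler and T. Piran, Phys. Lett. B 113 (1982) 405.

[9] H. Lehmann and T. T. Wu, Nucl. Phys. B 237 (1984) 205.

[10] A. Bokulić, T. Jurić and I. Smolić, *Nonlinear electromagnetic fields in strictly stationary spacetimes*, arXiv:2111.10387.

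[11] E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva, *Asymptotically de Sitter and anti-de Sitter Black Holes with Confining Electric Potential*, arXiv:1108.0160.

[12] L. Brasco, G. Carlier and F. Santambrogio, J. Math. Pures Appl. 93 (2010) 652.

[13] A. Cellina, Nonlinear Anal. 20 (1993) 337 and 343; G. Friesecke, Proc. Roy. Soc. Edinburgh A 124 (1994) 437; S. Zagatti, SIAM J. Math. Anal. 37 (2005) 982.

[14] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed. (Edizioni della Normale, 2012), Ch. 7.

[15] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Sec. 6.2.

[16] S. H. Mazharimousavi and M. Halilsoy, *Screening of the Reissner-Nordström charge by a thin-shell of dust matter*, arXiv:1503.05587.

[17] W. Israel, Nuovo Cimento B 44 (1966) 1.

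[18] E. F. Eiroa and C. Simeone, *Stability of charged thin shells*, arXiv:1102.1683.

[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Ch. 6.
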